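\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On cluster modular groups of higher Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cluster algebras which Fock and Goncharov attach to the group $\SL_n$ and a closed oriented surface with punctures. Let $n\geq 3$ and assume that there are at least two punctures, and at least four in genus zero. We show that every isomorphism between two such cluster algebras induces a diffeomorphism of the surfaces. It follows that the mutation class determines both $n$ and the surface. We deduce further that the cluster modular group is generated by the mapping class group, the Weyl groups at the punctures and the duality of local systems. The main step is to lift arbitrary seeds to the universal cover, where arcs can be recognised by their weights.
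\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent In their approach to higher Teichm\"uller theory, Fock and Goncharov \cite{FG1} equipped moduli spaces of local systems on surfaces with cluster structures. We are concerned with the cluster algebra $\cA(n,S)$ which arises from the following data.
\begin{itemize}
\item An integer $n$, which specifies the groups $\SL_n$ and $\PGL_n$, and
\item a closed, connected, oriented surface $S$ of genus $g$ with a finite set $P$ of punctures.
\end{itemize}
The symmetries of a cluster structure form its \emph{cluster modular group} \cite{FG2}, which we denote by $\Aut\cA(n,S)$. Three sources of such symmetries are known. The mapping class group $\MCG(S)$ acts through flips of triangulations \cite{FG1}. Goncharov and Shen \cite{GS} added the duality $*$ of local systems and the group $W=(\mathfrak S_n)^P$, which consists of one Weyl group for each puncture, see also \cite{IIO}.

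For $n=2$, seeds correspond to tagged triangulations \cite{FST}. This makes it possible to show that, apart from a few small surfaces, there are no other symmetries \cite{ASS,BS,BQ}. For $n\geq3$ the mutation class is in general infinite, and even the cluster variables are understood only conjecturally \cite{FP,FrP}. Cluster modular groups have been computed for some spaces of finite mutation type, such as the Grassmannians in \cite{Fraser}. To our knowledge it has remained open whether the three known sources account for all symmetries of $\cA(n,S)$ when $n\geq 3$. The purpose of this paper is to prove that they do.\medskip

\noindent We call $S$ \textbf{admissible} if $|P|\geq2$ and $2g+|P|\geq4$. Our main result relates cluster isomorphisms to diffeomorphisms.

\begin{Introthm}\label{A}
Let $n,n'\geq3$, let $S,S'$ be admissible and let $\varphi:\cA(n',S')\to\cA(n,S)$ be a cluster isomorphism. Then $n=n'$, and there is an orientation preserving diffeomorphism $\Psi(\varphi):S'\to S$ of punctured surfaces such that
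\[\varphi=w\circ *^{\epsilon}\circ\Psi(\varphi)\]
for some $w\in W$ and $\epsilon\in\{0,1\}$. The elements $w$ and $\epsilon$ and the isotopy class of $\Psi(\varphi)$ are unique.
\end{Introthm}

\noindent Existence is proved in Section \ref{SecDiffeo} and uniqueness in Section \ref{SecKernel}. We obtain a complete invariant of mutation classes and a description of all symmetries.

\begin{Introthm}\label{B}
Let $n,n'\geq 3$ and let $S,S'$ be admissible.
\begin{enumerate}
\item The quivers of $\cA(n,S)$ and $\cA(n',S')$ are mutation equivalent if and only if $n=n'$ and $S\cong S'$ as punctured surfaces.
\item The action of Goncharov and Shen is an isomorphism
\[W\rtimes\big(\MCG(S)\times\Z/2\big)\ \cong\ \Aut\cA(n,S).\]
In particular, $\MCG(S)$ has index $2\,(n!)^{|P|}$ in the cluster modular group.
\end{enumerate}
\end{Introthm}

\noindent The strategy is taken from Opper's work on gentle algebras \cite{Opper}. He describes in categorical terms which objects of a derived category are simple arcs and when two of them are disjoint. An equivalence therefore acts on the arc complex, and rigidity of that complex \cite{Disarlo,IM} produces a diffeomorphism. This line of argument goes back to Ivanov \cite{Ivanov}. In our setting, arcs are the cluster variables whose weight is a sum of two fundamental weights, and crossings are detected by the signs in a three-term relation.

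Both descriptions are elementary on the universal cover of $S\setminus P$. The difficulty is that a sequence of mutations need not lift to that cover. We show that the obstruction disappears modulo $W$ (Theorem \ref{ThmLift} in the text).

\begin{Introthm}\label{C}
Let $n\geq3$ and let $S$ be admissible. Let $\Omega$ be the cone of $\bg$-vectors whose weights at all punctures are dominant. Every seed of $\cA(n,S)$ has a $W$-translate whose $\bg$-vector cone $C$ meets the interior of $\Omega$. For every such translate, $C\cap\Omega$ is the cone of a seed of the universal cover which is invariant under deck transformations.
\end{Introthm}

\noindent This is a higher rank version of the passage from tagged to ideal triangulations in \cite{FST}. The position of clusters relative to Weyl chambers was investigated by Fraser and Pylyavskyy \cite{FrP}. Our proof compares the scattering diagram of $S$ with those of its finite covers. Comparisons of this kind, and the central walls which appear in them, were studied by Zhou \cite{Zhou} and by Chen, Mandel and Qin \cite{CMQ}.

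We do not treat surfaces with boundary, surfaces with a single puncture, or groups of other Dynkin types.\medskip

\noindent\textbf{Structure of the paper.} Section \ref{SecPrelim} collects the results on cluster algebras which we use. Section \ref{SecCover} describes the cluster algebra of the universal cover, and Section \ref{SecLift} contains the proof of Theorem \ref{C}. In Section \ref{SecDiffeo} we construct $\Psi(\varphi)$. Section \ref{SecKernel} completes the proofs of Theorems \ref{A} and \ref{B}.

\section*{Conventions}
\noindent We work over $\Q$. From now on $n,n'\geq3$ and $S,S'$ are admissible. Mapping classes preserve the orientation and may permute the punctures. Triangulations are ideal and have no self-folded triangles. Any two of them are connected by flips through triangulations of this kind, see \cite{LF}. We write $\omega_1,\dots,\omega_{n-1}$ for the fundamental weights of $\SL_n$ and put $\omega_0=0$.

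\section{Preliminaries}\label{SecPrelim}

\subsection{Seeds, chambers and gradings}
Let $Q$ be a finite quiver without loops and $2$-cycles, with exchange matrix $(b_{vw})$. Equip $N=\Z^{Q_0}$ with the form $\{e_v,e_w\}=b_{vw}$. Let $N^+$ be the set of non-zero vectors with non-negative entries and let $M$ be the dual lattice.

A seed $t$ of the coefficient-free cluster algebra of $Q$ has a quiver $Q_t$, cluster variables $x_{v,t}$ and cluster Poisson variables $X_{v,t}$. The latter are subtraction-free rational functions in the initial ones, which we call $y_v$. The seed also has vectors $\bg_{v,t}\in M$ and $\bc_{v,t}\in N$. We use the following facts \cite{CKLP,GHKK,Nakanishi}.
\begin{enumerate}
\item[(C1)] The $\bg_{v,t}$ and the $\bc_{v,t}$ are dual bases, and $\{\bc_{v,t},\bc_{w,t}\}$ is the exchange matrix of $Q_t$. Each $\bc_{v,t}$ lies in $\pm N^+$, and we write $|\bc_{v,t}|\in N^+$ for its positive version.
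\item[(C2)] Mutation at $v$ replaces $\bc_v$ by $-\bc_v$ and $\bc_w$ by $\bc_w+a\,\bc_v$. Here $a$ is the number of arrows $w\to v$ if $\bc_v\in N^+$, and the number of arrows $v\to w$ otherwise.
\item[(C3)] The \textbf{chambers} $C_t=\sum_v\R_{\geq0}\,\bg_{v,t}$ are the maximal cones of a fan in $M_\R$. Cluster monomials are linearly independent, and their $\bg$-vectors put them in bijection with the lattice points of the fan. A chamber determines its seed.
\end{enumerate}

A \textbf{grading} of $Q$ is a function $d:Q_0\to\Q$ with $\sum_wb_{vw}d(w)=0$ for all $v$. Equivalently, it is a vector in the kernel of the form on $N_\Q$. A cluster variable with $\bg$-vector $\theta$ is homogeneous of degree $\theta(d)$. The coordinates of $d$ in the basis $(\bc_{v,t})$ form a grading of $Q_t$.

A \textbf{cluster isomorphism} is an isomorphism of cluster algebras which sends the initial cluster to the cluster of a seed $t$ by way of a quiver isomorphism onto $Q_t$. The cluster automorphisms form the \textbf{cluster modular group}. By (C3), it acts on the support of the fan by homeomorphisms which are linear on every chamber.

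\subsection{Scattering diagrams}
Our references are \cite{KS}, \cite[Section 1]{GHKK} and \cite{Nakanishi}. Consider the Lie algebra $\prod_{m\in N^+}\Q D_m$ with $[D_m,D_{m'}]=\{m,m'\}D_{m+m'}$, and let $G$ be its pro-unipotent group. It acts on power series in the $y_v$ and on their products with Laurent monomials, by $D_m(y^{m'})=\{m,m'\}y^{m+m'}$. An element of $G$ acts trivially if and only if its logarithm involves only vectors $m$ in the kernel of the form. Such an element is central. We put
\[E(m)=\exp\sum_{k\geq1}\frac{(-1)^{k-1}}{k^2}D_{km}.\]

For $\theta\in M_\R$, let $G_\theta^-$, $G^0_\theta$ and $G^+_\theta$ be the subgroups given by the $D_m$ with $\theta(m)<0$, $\theta(m)=0$ and $\theta(m)>0$. Every $\Phi\in G$ factors uniquely as $\Phi^-_\theta\Phi^0_\theta\Phi^+_\theta$. From now on $\Phi$ denotes the total wall-crossing element of the cluster scattering diagram of $Q$. Then $\Phi^0_\theta$ is the total wall-crossing element of the walls through $\theta$. With the appropriate sign conventions, the following holds.
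\begin{enumerate}
\item[(S1)] For $\theta$ in the interior of $C_t$, we have $\Phi^0_\theta=1$, and $p_t=\Phi^-_\theta$ depends only on $t$. For every $\theta\in C_t$, we have $p_t\in\Phi^-_\theta G^0_\theta$. If $C_t$ is the negative orthant, then $p_t=\Phi$.
\item[(S2)] We have $X_{v,t}=p_t(y^{\bc_{v,t}})$. Mutation at $v$ multiplies $p_t$ on the right by $E(|\bc_{v,t}|)^{\pm1}$, where the sign is that of $\bc_{v,t}$.
\end{enumerate}

\begin{lem}\label{LemLocal}
Let $I$ be a set of vertices such that the vectors $\bc_{v,t}$, $v\in I$, have the same sign, and put $f_v=|\bc_{v,t}|$. Let $\theta$ lie in the relative interior of the face of $C_t$ on which they vanish. Then
\[\log\Phi^0_\theta=\sum_{v\in I}\Big(D_{f_v}-\tfrac14D_{2f_v}\Big)+\frac{\varepsilon}{2}\sum_{v\to w}D_{f_v+f_w}+\cdots.\]
The second sum runs over the arrows of $Q_t$ inside $I$, the sign $\varepsilon$ is universal, and the omitted terms are indexed by sums of at least three $f_v$. If $I=\{v\}$, then $\Phi^0_\theta=E(f_v)$.
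\end{lem}
\begin{proof}
We first prove a claim which needs no assumption on signs. The walls through $\theta$ form the cluster scattering diagram of some basis of $\bigoplus_{v\in I}\Z\bc_{v,t}$ which is contained in $N^+$, and near $\theta$ the cone $C_t$ is one of its chambers.

If $t$ is the initial seed, this is the restriction of a scattering diagram to a full subquiver \cite{Muller}. Now change the initial seed by a mutation at $u$. By \cite[Theorem 1.24]{GHKK}, the diagram changes by a piecewise linear map which bends along $e_u^\perp$. If $\theta(e_u)\neq0$, this map is linear near $\theta$ and the claim persists. Otherwise the wall $e_u^\perp$ passes through $\theta$. Then $e_u$ is a sum of members of the basis, hence equal to one of them, and the local diagram changes by the mutation at this member. The claim follows.

Under our assumption, $C_t$ is the positive or the negative chamber of the local diagram, so the basis is $(f_v)$. Hence $\Phi^0_\theta$ is the total wall-crossing element of the full subquiver on $I$. Its terms of order at most two are visible on subquivers with two vertices. For these it is the product of $E(f_v)$ and $E(f_w)$, in an order which is dictated by the direction of the arrows. The Baker--Campbell--Hausdorff formula gives the result.
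\end{proof}

\subsection{Coverings of quivers}\label{SecCoverings}
Let a group $H$ act on a locally finite quiver $\widehat Q$, freely and with finitely many orbits on vertices. The quotient $Q$ has the exchange matrix $b_{vw}=\sum_{\hat w}b_{\hat v\hat w}$, where $\hat v$ is one lift of $v$ and $\hat w$ runs over all lifts of $w$. If there are no arrows inside the orbit $v$, we may mutate at all of its vertices at once. This is an \textbf{orbit mutation}.

We write $\pi$ for the map which sums finitely supported vectors over orbits, and also for the substitution $y_{\hat v}\mapsto y_v$. We call $v$ \textbf{clean} if it contains no arrows and, for every orbit $w$, all arrows between $v$ and $w$ point in the same direction. The mutation formulas show that, under $\pi$, orbit mutation at a clean orbit becomes ordinary mutation. This applies to exchange matrices, $\bc$-vectors, $\bg$-vectors and Poisson variables.

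Suppose that $H$ is finite. We mark data belonging to $\widehat Q$ with a hat and define $\iota:M_\R\to\widehat M_\R$ by $\iota\theta=\theta\circ\pi$. We have $\sum_{h\in H}\{m,hm'\}=\{\pi m,\pi m'\}$. Hence
\[\rho(D_m)=|H|^{-1}D_{\pi m}\]
restricts to a Lie algebra homomorphism on $H$-invariant elements. It integrates to a homomorphism $\rho:\widehat G^H\to G$ with $\pi\circ u=\rho(u)\circ\pi$ on power series. If $u\in\widehat G^H$, then its three factors at $\iota\theta$ are $H$-invariant by uniqueness, and $\rho$ maps them to the three factors of $\rho(u)$ at $\theta$.

\subsection{The cluster algebra of a punctured surface}
Let $T$ be a triangulation of $S$. In a triangle with corners $p,q,r$, mark the points with barycentric coordinates $(i,j,k)$, where $i+j+k=n$ and $0\leq i,j,k<n$. We call $i$ the \textbf{level} of the point with respect to the corner $p$. Subdivide the triangle into $n^2$ small triangles, and orient their sides so that the small triangles parallel to the large one become positively oriented cycles. The marked points and the sides which do not lie on edges of $T$ form a quiver $Q_T$, after removal of $2$-cycles. Its cluster algebra is $\cA(n,S)$.

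For $p\in P$ and $1\leq i<n$, let $\wt_{p,i}(v)$ be the number of corners at $p$, in a triangle containing $v$, with respect to which $v$ has level $i$. This is a grading. The \textbf{weight at $p$} of a homogeneous element $x$ is $\sum_i\wt_{p,i}(x)\,\omega_i$.

\begin{thm}[\cite{FG1}, \cite{GS}]\label{ThmGS}
The following is true.
\begin{enumerate}
\item A flip is realised by mutations at points inside its quadrilateral, following the octahedron recurrence. Hence all triangulations give seeds of the same cluster algebra, and orientation preserving diffeomorphisms induce cluster isomorphisms.
\item The duality $*$ is a cluster automorphism. For every $T$ it is realised by mutations at interior points of the triangles. It exchanges $\wt_{p,i}$ and $\wt_{p,n-i}$.
\item Suppose that $T$ has at least three edges at $p$, none of which is a loop. The points of level $i$ at $p$ form an oriented cycle, and the simple reflection $s_{p,i}\in W$ is realised by mutations at these points. It sends a homogeneous element $x$ to $x\,\mathcal W^{\wt_{p,i}(x)}$, where the rational function $\mathcal W$ has weight $-\alpha_i$ at $p$ and weight zero elsewhere. On Poisson variables it is the change of the framing at $p$ of a framed $\PGL_n$-local system.
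\item These automorphisms define a homomorphism $W\rtimes(\MCG(S)\times\Z/2)\to\Aut\cA(n,S)$. If $w_0\in W$ is the longest element, then $w_0\circ*$ is the Donaldson--Thomas transformation. It sends the initial chamber to the negative orthant.
\end{enumerate}
Parts (1) and (2) also hold for polygons with frozen sides.
\end{thm}

The mutations in (1) and (2) are clean for every normal covering of $S\setminus P$. Indeed, the neighbours of a point which is about to be mutated have distinct images in $S$. In (2) this holds because the three edges of a triangle are distinct. In (1), only opposite sides of the quadrilateral can be identified in $S$. For $n\geq3$, no step of the octahedron recurrence involves points on two opposite sides.

\section{The cluster algebra of the universal cover}\label{SecCover}

\noindent Fix a triangulation $T$, put $Q=Q_T$ and let $\Gamma=\pi_1(S\setminus P)$. Choose a hyperbolic metric with cusps. The lifts of the punctures form a dense subset $V$ of the circle at infinity. The stabiliser $\Gamma_p$ of $p\in V$ is infinite cyclic, and a non-trivial element of $\Gamma$ fixes at most one point of $V$. Let $\widetilde T$ and $\widetilde Q$ be the lifts of $T$ and $Q$, and let $\widetilde\cA$ be the cluster algebra generated by finite sequences of mutations of $\widetilde Q$. It has a grading $\wt_{p,i}$ for each $p\in V$ and $1\leq i<n$.

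\subsection{Cluster variables as invariants}
Cut the circle at a point outside $V$, so that $V$ is linearly ordered. Attach to each $p\in V$ vectors $a^p_1,\dots,a^p_{n-1}$ with $n$ indeterminate entries each. For distinct $p,q,r$ and $i+j+k=n$ with $i,j,k<n$, let $\Delta(p^iq^jr^k)$ be the determinant of
\[a^p_1,\dots,a^p_i,\ a^q_1,\dots,a^q_j,\ a^r_1,\dots,a^r_k,\]
with the three blocks placed in increasing order. By \cite{FG1}, we can identify the initial variables of $\widetilde\cA$ with the determinants of the triangles of $\widetilde T$. Finitely many flips then lead to the seed which consists of the determinants of the new triangles. Any three points of $V$ span a triangle after finitely many flips. Thus every $\Delta(p^iq^jr^k)$ is a cluster variable.

\begin{lem}\label{LemPoly}
Let $x$ be a cluster variable of $\widetilde\cA$.
\begin{enumerate}
\item We have $\wt_{p,i}(x)\geq0$ for all $p$ and $i$.
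\item Suppose that $x$ has the weights $\omega_i,\omega_j,\omega_k$ at distinct points $p,q,r$ and weight zero elsewhere. Then $n$ divides $i+j+k$. If $i+j+k=n$, then $x=\Delta(p^iq^jr^k)$.
\end{enumerate}
\end{lem}
\begin{proof}
The determinants are pairwise non-proportional irreducible polynomials, and each initial one disappears after a suitable flip. The Laurent phenomenon for the seeds before and after that flip shows that it does not divide the denominator of $x$. So $x$ is a polynomial. It is invariant under $\SL_n$ and under adding multiples of $a^p_i$ to $a^p_{i'}$ for $i<i'$. It is therefore a highest weight vector for the group $\mathrm{GL}_{n-1}$ which acts on the vectors at $p$. Since $\wt_{p,i}$ is the degree in $a^p_i$ minus the degree in $a^p_{i+1}$, this gives (1).

In (2), $x$ is an $\SL_n$-invariant multilinear function of $i+j+k$ vectors. Such a function exists only if $n$ divides their number, and for $n$ vectors it is a multiple of the determinant. Proportional cluster variables are equal by (C3).
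\end{proof}

\subsection{Gradings}
\begin{lem}\label{LemGradings}
Every grading $d$ of $\widetilde Q$ has a unique expression as a possibly infinite sum $\sum_{p,i}\lambda_p(i)\wt_{p,i}$ with $\lambda_p(i)\in\Q$. If $\lambda_p\neq0$, then every triangle at $p$ meets the support of $d$.
\end{lem}
\begin{proof}
Put $\lambda_p(0)=0$. On a triangle with corners $p,q,r$, the sum takes the value $\lambda_p(i)+\lambda_q(j)+\lambda_r(k)$ at $(i,j,k)$. Suppose that all these values vanish. The points on the edges give $\lambda_p=\lambda_q=\lambda_r=:\lambda$ and $\lambda(n-i)=-\lambda(i)$. The interior points give $\lambda(i)=i\lambda(1)$. Hence $n\lambda(1)=0$ and $\lambda=0$. This proves uniqueness and the last assertion.

The equations which $d$ satisfies at the interior points of a triangle are linearly independent, because their lexicographically largest terms $(i+1,j,k-1)$ are distinct. Their solutions thus form a space of dimension $3(n-1)$. By the first paragraph, $d$ has the required form on each triangle.

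Consider two triangles with a common edge $pq$, and let $\delta_p,\delta_q$ be the differences of their coefficients. Comparing values on the edge gives $\delta_q(n-i)=-\delta_p(i)$. The equation at the point of level $i$ on the edge then reads
\[\delta_p(i-1)-2\delta_p(i)+\delta_p(i+1)=0,\qquad\text{where }\delta_p(0)=\delta_p(n)=0.\]
So $\delta_p=\delta_q=0$, and the coefficients do not depend on the triangle.
\end{proof}

\section{Lifting seeds to the universal cover}\label{SecLift}

\subsection{Weyl chambers}
For $p\in P$, let $\nu_{p,i}\in N^+$ be the grading $\wt_{p,i}$ of $Q$. These vectors are linearly independent by Lemma \ref{LemGradings}. We call the vectors $\pm(\nu_{p,i}+\nu_{p,i+1}+\dots+\nu_{p,j})$ \textbf{coroots} and their orthogonal hyperplanes \textbf{mirrors}. A point of $M_\R$ is \textbf{regular} if it lies on no mirror. The mirrors divide $M_\R$ into Weyl chambers, one of which is
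\[\Omega=\{\theta\mid\theta(\nu_{p,i})\geq0\text{ for all }p,i\}.\]
A \textbf{piece} is an intersection of a chamber $C_t$ with a Weyl chamber which has non-empty interior. Two pieces are \textbf{adjacent} if they meet in codimension one.

\begin{lem}\label{LemFold}
The group $W$ permutes the pieces, and every piece has a translate in $\Omega$. A reflection in $W$ fixes each point of the fan which lies on its mirror. Any two pieces in $\Omega$ are joined by a chain of adjacent pieces in $\Omega$.
\end{lem}
\begin{proof}
By Theorem \ref{ThmGS}(3), the action of $W$ on cluster monomials induces the usual action on their weights. Moreover, $s_{p,i}$ fixes every cluster monomial $x$ with $\wt_{p,i}(x)=0$. The first two sentences follow from this and (C3).

Any two pieces are joined by a chain of adjacent pieces, since any two seeds are joined by mutations. Translate each member of such a chain into $\Omega$. Consecutive members in the same Weyl chamber stay adjacent. If they lie in different Weyl chambers, their common facet lies in a mirror and is fixed by the corresponding reflection. Their translates then lie on the same side of a wall of $\Omega$ and share an open subset of it. So they coincide.
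\end{proof}

\subsection{Scattering diagrams of finite covers}
Let $\widehat S$ be a finite normal cover of $S$, branched only over $P$, with group $H$ and quiver $\widehat Q$.

\begin{prp}\label{PropCentral}
For every regular $\theta\in M_\R$, we have $\rho(\widehat\Phi^0_{\iota\theta})=\Phi^0_\theta$.
\end{prp}
\begin{proof}
We show that $\rho(\widehat\Phi)=\Phi z$, where $\log z$ involves only multiples of coroots. Such an element $z$ is central, and $z^0_\theta=1$ for regular $\theta$. The assertion then follows from the uniqueness of factorisations.

For $p\in P$, choose a triangulation of $S$ with vertex set $P\setminus\{p\}$. Let $T_p$ arise from it by placing $p$ in one triangle and joining it to the three corners. Write $w_0$ as a product of simple reflections. By Theorem \ref{ThmGS}, we can pass from the initial seed to the seed of the negative orthant by steps of two kinds. The first kind is a mutation which belongs to a flip or to $*$. The second is a \emph{cycle move}, which realises $s_{p,i}$ in a $W$-translate of the seed of $T_p$.

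Perform the corresponding steps on $\widehat S$, at all preimages. This attaches an $H$-invariant seed $\hat t$ to each seed $t$ of our sequence, and
\begin{equation}\label{EqX}
\pi(X_{\hat v,\hat t})=X_{v,t}.
\end{equation}
Indeed, steps of the first kind are clean. A cycle move changes the framing at $p$, and this commutes with the pull-back of framed local systems, which is given by $\pi$ in coordinates.

Comparing lowest terms in \eqref{EqX} gives $\pi\bc_{\hat v,\hat t}=\bc_{v,t}$. By (S2), the element $z_t=p_t^{-1}\rho(p_{\hat t})$ acts trivially on the $y_v$, so it is central. In the last seed all $\bc_{\hat v,\hat t}$ are negative, and therefore $z_t=\Phi^{-1}\rho(\widehat\Phi)$ there. In the initial seed $z_t=1$, and by (S2) steps of the first kind do not change $z_t$.

Consider a cycle move from $t$ to $t_1$, and let $I$ be its cycle. Let $\theta$ be a generic point of the face of $C_t$ on which the $\bc_{v,t}$ with $v\in I$ vanish. Then $\theta\in C_t\cap C_{t_1}$ and $\iota\theta\in C_{\hat t}\cap C_{\hat t_1}$. By (S1), the central element $z_t^{-1}z_{t_1}$ lies in $G^0_\theta$. So every vector in its logarithm is a grading of $Q_t$ which is supported on $I$.

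Two consecutive points of $I$ have a common neighbour of level $i-1$. By the choice of $T_p$, this neighbour is adjacent to no other point of $I$. The equation at this neighbour shows that the grading takes the same value at the two points. Hence it is a multiple of $\sum_{v\in I}\bc_{v,t}$. This vector is a $W$-translate of $\nu_{p,i}$, that is, a coroot.
\end{proof}

\subsection{Periodic seeds}
\begin{definition}
A \textbf{periodic seed} $\tilde t$ is obtained from the initial seed of $\widetilde\cA$ by finitely many mutations at $\Gamma$-orbits, each of which contains no arrows at the time of mutation. For $v\in Q_0$ with a lift $\tilde v$, we put $\bg_v(\tilde t)=\pi\bg_{\tilde v,\tilde t}\in M$ and $\bc_v(\tilde t)=\pi\bc_{\tilde v,\tilde t}\in N$. The \textbf{cone} $C(\tilde t)$ is spanned by the $\bg_v(\tilde t)$.
\end{definition}

The quiver $\widetilde Q_{\tilde t}$ is connected and locally finite. Each variable of $\tilde t$ depends on only finitely many of the individual mutations. Hence finite sequences of mutations of $\tilde t$ produce the same cluster variables as those of the initial seed. Summing (C1) over $\Gamma$ shows that the $\bg_v(\tilde t)$ and the $\bc_v(\tilde t)$ are dual bases, and that $\{\bc_v(\tilde t),\bc_w(\tilde t)\}$ is the exchange matrix of $\widetilde Q_{\tilde t}/\Gamma$. The value of $\bg_v(\tilde t)$ on $\nu_{p,i}$ is the sum of the degrees $\wt_{\tilde p,i}(x_{\tilde v,\tilde t})$ over all lifts $\tilde p$ of $p$. So Lemma \ref{LemPoly}(1) gives
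\[C(\tilde t)\subseteq\Omega.\]

\begin{thm}\label{ThmLift}
Every piece in $\Omega$ is the cone of a periodic seed. Suppose that $C(\tilde t)$ is a piece and that its facet orthogonal to $\bc_v(\tilde t)$ does not lie in $\partial\Omega$. Then the orbit $v$ contains no arrows, and $C(\mu_v\tilde t)$ is the adjacent piece.
\end{thm}
\begin{proof}
Let $\tilde t$ be a periodic seed whose cone has an interior point in common with a chamber $C_t$. We claim that $C(\tilde t)=C_t\cap\Omega$, and that the orbit $v$ contains no arrows whenever its facet does not lie in $\partial\Omega$.

The group $\Gamma$ is residually finite. So it has a normal subgroup of finite index whose non-trivial elements move every vertex by a distance of at least three, in each of the finitely many quivers which lead to $\tilde t$. Let $\widehat S$ be the corresponding cover of $S$. All our mutations are clean for $\widetilde Q\to\widehat Q$. Hence $\tilde t$ descends to an $H$-invariant seed $\hat t$ of $\widehat Q$, with $C(\tilde t)=\iota^{-1}(C_{\hat t})$. Moreover, $v$ contains arrows in $\tilde t$ if and only if it does so in $\hat t$.

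If $\theta$ is an interior point of $C(\tilde t)$, then $\theta$ is regular and $\iota\theta$ is an interior point of $C_{\hat t}$. Proposition \ref{PropCentral} gives $\Phi^0_\theta=1$. By Lemma \ref{LemLocal}, this fails in the relative interior of every facet of $C_t$. Therefore $C(\tilde t)\subseteq C_t$.

Now let $\theta$ be a generic point of the facet belonging to $v$, and assume that this facet does not lie in $\partial\Omega$. Then $\theta$ is regular. The $\bc$-vectors of $\hat t$ in the orbit $v$ have the same sign, so Lemma \ref{LemLocal} applies to $\iota\theta$. Let $f=|\bc_v(\tilde t)|$, and let $a\,|H|$ be the number of arrows of $\hat t$ inside this orbit. By Proposition \ref{PropCentral},
\[\log\Phi^0_\theta=D_f+\Big(-\frac14+\frac{\varepsilon a}{2}\Big)D_{2f}+\cdots,\]
where the remaining terms are indexed by higher multiples of $f$. In particular $\Phi^0_\theta\neq1$, and our facet lies in a facet of $C_t$. Since $f$ is primitive, Lemma \ref{LemLocal} for $t$ gives $\Phi^0_\theta=E(f)$. Hence $a=0$. We have also shown that every facet of $C(\tilde t)$ lies in $\partial C_t$ or in $\partial\Omega$. This proves the claim.

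If $v$ is as above, then $C(\mu_v\tilde t)$ lies on the other side of the same facet. It has an interior point in common with the adjacent piece, so the two agree by the claim. The cone of the initial seed is a piece. The theorem now follows from Lemma \ref{LemFold}.
\end{proof}

\noindent Together with Lemma \ref{LemFold}, this proves Theorem \ref{C}.

\section{Diffeomorphisms induced by cluster isomorphisms}\label{SecDiffeo}

\noindent We construct $\Psi(\varphi)$ in three steps. We first lift $\varphi$ to the universal covers. We then show that the lift preserves weights, and finally that it preserves arcs and their crossings.

\subsection{Simple triangulations}
We call a triangulation \textbf{simple} if its dual graph has no loops and no multiple edges.

Every admissible surface has a simple triangulation. The complete graph on four vertices is dual to a triangulation with $(g,|P|)=(0,4)$. After reversing the cyclic order at one vertex, it is dual to one with $(g,|P|)=(1,2)$. Subdividing two distinct edges and joining the new vertices keeps a ribbon graph simple and trivalent. This operation leads from $(g,|P|)$ to $(g,|P|+1)$ if both ends of the new edge lie in the same face, and to $(g+1,|P|-1)$ otherwise. All admissible surfaces are reached in this way.

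If $T$ is simple, then $Q_T$ has no multiple arrows and no $2$-cycles need to be removed. Its \textbf{faces} are the following oriented cycles.
\begin{itemize}
\item The small triangles which have no side on an edge of $T$.
\item The quadrilaterals formed by two small triangles which share a side on an edge of $T$ and do not contain a puncture. These cycles have no chords.
\end{itemize}
The union of $Q_T$ and its faces is a deformation retract of $S\setminus P$.

\begin{definition}
A set of vertices of a quiver is \textbf{thin} if it contains the support of no non-zero grading.
\end{definition}

\begin{lem}\label{LemThin}
If $T$ is simple, then every set of two vertices of $Q_T$ is thin, and so is the set of vertices of every face.
\end{lem}
\begin{proof}
Let $d$ be a grading supported in $I$. If a neighbour of $a\in I$ is adjacent to no other vertex of $I$, then $d(a)=0$. For pairs it thus suffices to show that distinct vertices $a,b$ have different sets of neighbours.

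An interior point of a triangle has six neighbours, and a point on an edge has four. Interior points of the same triangle have different sets of neighbours. Interior points of different triangles have at most two common neighbours, because the triangles share at most one edge. A point $a$ on an edge has a neighbour in the interior of each of the two adjacent triangles, since $n\geq3$. A point $b$ with the same neighbours would lie in both triangles, hence on the same edge. Then $b=a$.

Let $I$ be a triangular face inside the triangle $\tau$ of $T$. If some $a\in I$ lies on an edge of $\tau$, take a neighbour of $a$ in the interior of the other triangle at this edge. If all points of $I$ are interior, any $a\in I$ has a neighbour in $\tau$ which is not adjacent to the other two. In both cases $d(a)=0$, and we are reduced to a pair.

Let $I$ be a quadrilateral. Two of its vertices are interior points of the two triangles involved. Each of them has a neighbour two rows away from the common edge, and this neighbour is adjacent to no other vertex of $I$. Again we are reduced to a pair.
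\end{proof}

\subsection{The lift of a cluster isomorphism}
Fix simple triangulations $T'$ of $S'$ and $T$ of $S$. Data belonging to $S'$ carry a prime. Let $\varphi:\cA(n',S')\to\cA(n,S)$ be a cluster isomorphism and let $t$ be the image of the initial seed, so that $Q_t\cong Q'$. After composing $\varphi$ with an element of $W$, we may assume that $C_t\cap\Omega$ is a piece.

\begin{prp}\label{PropLiftIso}
There is a periodic seed $\tilde t$ with $C(\tilde t)=C_t$. The isomorphism $Q'\to Q_t$ lifts to an isomorphism $\widetilde Q'\to\widetilde Q_{\tilde t}$ which is equivariant with respect to an isomorphism $\Gamma'\to\Gamma$.
\end{prp}
\begin{proof}
Suppose that a mirror meets the interior of $C_t$. By Lemma \ref{LemFold}, its reflection maps $C_t$ to itself and fixes a hyperplane section pointwise. It is not the identity on $C_t$, because it changes the sign of the coroot. So it exchanges two of the vectors $\bg_{v,t}$ and fixes the others. The coroot is then a multiple of a difference $\bc_{v,t}-\bc_{w,t}$, which contradicts Lemma \ref{LemThin}.

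Hence $C_t\subseteq\Omega$, and Theorem \ref{ThmLift} gives $\tilde t$ with $C(\tilde t)=C_t$. Both cones are spanned by bases of $M$. We may therefore label the vertices so that $\bg_v(\tilde t)=\bg_{v,t}$ and $\bc_v(\tilde t)=\bc_{v,t}$.

Let $I$ be a thin set of vertices of $Q_t$, and let $\theta$ be a generic point of the face of $C_t$ on which the $\bc_{v,t}$ with $v\in I$ vanish. No coroot vanishes on this face, so $\theta$ is regular. We claim the following.
\begin{itemize}
\item[$(\dagger)$] Every sequence of mutations of $t$ inside $I$ can be carried out on $\tilde t$ by orbit mutations. At each stage the orbits in $I$ contain no arrows, and all arrows between two of them point in the same direction.
\end{itemize}
Assume inductively that we have reached $t_1$ and $\tilde t_1$, that $C(\tilde t_1)=C_{t_1}\cap\Omega$, and that their $\bc$-vectors agree on $I$. Let $v\in I$. The corresponding facet contains $\theta$ and so does not lie in $\partial\Omega$. By Theorem \ref{ThmLift}, the orbit $v$ contains no arrows and $C(\mu_v\tilde t_1)=C_{\mu_vt_1}\cap\Omega$. The cones $C(\mu_v\tilde t_1)$ and $C_{\mu_vt_1}$ agree near $\theta$. So they have the same primitive normal vectors there.

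For $w\in I\setminus\{v\}$, rule (C2) gives these normal vectors as $\bc_w+\tilde a\,\bc_v$ and $\bc_w+a\,\bc_v$. Here $\tilde a$ counts the arrows between one lift of $w$ and the orbit $v$ in the direction prescribed by (C2). The number $a$ counts those which remain after cancelling them against the arrows in the opposite direction. As $\tilde a=a$, one of the two directions does not occur. This proves $(\dagger)$.

Applied to pairs, $(\dagger)$ shows that $\widetilde Q_{\tilde t}\to Q_t\cong Q'$ is a connected covering of quivers with group $\Gamma$. Let $a\to b\to c\to a$ be a triangular face of $Q'$, and lift it to a path $\tilde a\to\tilde b\to\tilde c\to\tilde a_1$. Suppose that $\tilde a_1\neq\tilde a$. Since $Q'$ has no multiple arrows, mutation at the orbit $b$ leaves us with both $\tilde a\to\tilde c$ and $\tilde c\to\tilde a_1$. This contradicts $(\dagger)$. A quadrilateral face becomes a triangle after one mutation at one of its vertices, and the same argument applies.

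Thus all faces lift to closed cycles, and our covering is given by a surjection $\Gamma'\to\Gamma$. The same reasoning for $\varphi^{-1}$ gives a surjection $\Gamma\to\Gamma'$. Finitely generated free groups are Hopfian, so both maps are isomorphisms. Hence the covering is isomorphic to $\widetilde Q'\to Q'$.
\end{proof}

\noindent We obtain an isomorphism $\tilde\varphi:\widetilde\cA'\to\widetilde\cA$ which sends the initial seed to $\tilde t$ and restricts to a bijection on cluster variables. Its inverse also sends the initial seed to a periodic seed.

\subsection{Lifted isomorphisms preserve weights}
\begin{prp}\label{PropWeights}
We have $n=n'$. There are an equivariant bijection $V'\to V$, $p\mapsto\bar p$, and permutations $\sigma_p$ of $\{1,\dots,n-1\}$ such that $\wt_{\bar p,\sigma_p(i)}\circ\,\tilde\varphi=\wt_{p,i}$.
\end{prp}
\begin{proof}
Let $q\in V$. On the initial seed, the support of $\wt_{q,j}$ consists of finitely many $\Gamma_q$-orbits. This property is preserved by orbit mutations, because the quivers are locally finite. So the non-zero grading $d=\wt_{q,j}\circ\,\tilde\varphi$ of $\widetilde Q'$ is supported on finitely many orbits of the infinite cyclic subgroup $Z\subset\Gamma'$ which corresponds to $\Gamma_q$.

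Write $d=\sum\lambda_p(i)\wt_{p,i}$ as in Lemma \ref{LemGradings}, and let $\lambda_p\neq0$. Every triangle at $p$ meets the support of $d$, so these triangles lie in finitely many $Z$-orbits. Hence two distinct $\Gamma'_p$-translates of one triangle lie in the same $Z$-orbit, and $\Gamma'_p\cap Z$ is non-trivial. There is at most one point $p$ with this property, and it depends only on $q$. For any $r\neq p$, the coefficient $\lambda_p(i)$ is the degree of $\Delta(p^ir^{n'-i})$. It is a non-negative integer by Lemma \ref{LemPoly}(1).

The same holds for $\tilde\varphi^{-1}$. By the uniqueness in Lemma \ref{LemGradings}, we obtain mutually inverse maps between $V$ and $V'$. For each pair of corresponding points, we obtain two mutually inverse matrices with non-negative integer entries. They are square, so $n=n'$, and they are permutation matrices. Equivariance follows from that of $\tilde\varphi$.
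\end{proof}

\subsection{Lifted isomorphisms preserve arcs}
We refer to the geodesics between points of $V$ as \textbf{arcs}. By Lemma \ref{LemPoly}(2), the variables $\Delta(p^iq^{n-i})$ of an arc are the only cluster variables whose weight is fundamental at $p$ and $q$ and zero elsewhere. If the arcs $pq$ and $rs$ cross, we have the Pl\"ucker relation
\begin{equation}\label{EqPl}
\Delta(p\,q^{n-1})\,\Delta(r\,s\,q^{n-2})=\Delta(r\,q^{n-1})\,\Delta(p\,s\,q^{n-2})+\Delta(s\,q^{n-1})\,\Delta(p\,r\,q^{n-2}).
\end{equation}
Up to a scalar it is the only linear relation between the three products. So for four distinct points, \eqref{EqPl} holds if and only if $pq$ crosses $rs$.

\begin{prp}\label{PropArcs}
There is $\epsilon\in\{0,1\}$ such that $*^\epsilon\tilde\varphi$ sends every $\Delta(p^iq^jr^k)$ to $\Delta(\bar p^{\,i}\bar q^{\,j}\bar r^{\,k})$. Two arcs $pq$ and $rs$ cross if and only if $\bar p\bar q$ and $\bar r\bar s$ cross.
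\end{prp}
\begin{proof}
Put $\sigma_p(0)=0$. Applying Lemma \ref{LemPoly}(2) to the image of $\Delta(p^iq^jr^k)$ gives
\[\sigma_p(i)+\sigma_q(j)+\sigma_r(k)\equiv0\pmod n\]
for all distinct $p,q,r$. As in the proof of Lemma \ref{LemGradings}, it follows that $\sigma=\sigma_p$ is independent of $p$ and that $\sigma(i)\equiv ui$, where $u=\sigma(1)$. The number $u$ is prime to $n$. Composing with $*$ replaces $u$ by $n-u$, so we may assume that $2u<n$. Then $\sigma(n-1)=n-u$ and $\sigma(n-2)=n-2u$.

Apply our isomorphism to \eqref{EqPl}. By Lemma \ref{LemPoly}(2), we obtain the same relation for the points $\bar p,\bar q,\bar r,\bar s$, with the exponents $1$, $n-1$, $n-2$ replaced by $u$, $n-u$, $n-2u$. The first $n-2u$ vectors at $\bar q$ occur in all six determinants. Modulo these, we have a relation between four $u$-tuples of vectors in $\Q^{2u}=\Q^2\otimes\Q^u$. Choose each tuple as the tensor product of a vector in $\Q^2$ with the standard basis of $\Q^u$. Up to sign, each determinant becomes the $u$-th power of a $2\times2$ determinant. The Pl\"ucker relation in $\Q^2$ now yields a polynomial identity
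\[(X+1)^u=\pm X^u\pm1.\]
Hence $u=1$ and $\sigma$ is the identity. The first assertion follows from Lemma \ref{LemPoly}(2).

It shows that \eqref{EqPl} holds for $p,q,r,s$ if and only if it holds for $\bar p,\bar q,\bar r,\bar s$. This is the second assertion.
\end{proof}

\subsection{The proof of existence in Theorem \ref{A}}
The simple arcs of $S$ are the $\Gamma$-orbits of arcs whose members do not cross each other. Two of them are disjoint if no member of one orbit crosses a member of the other. By Propositions \ref{PropWeights} and \ref{PropArcs}, $\varphi$ therefore induces an isomorphism between the arc complexes of $S'$ and $S$. As we also know what happens to the end points, we can realise this isomorphism directly.

The bijection $V'\to V$ preserves crossings, so it preserves or reverses the cyclic order. Hence it extends to an equivariant homeomorphism of the circles at infinity, and it sends $\widetilde T'$ to the lift of a triangulation $T_1$ of $S$. Mapping triangles to triangles gives an equivariant homeomorphism of the universal covers. It descends to a homeomorphism $f:S'\to S$ of punctured surfaces with $f(T')=T_1$, which we may smooth by an isotopy.

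By Proposition \ref{PropArcs}, the variables of $\tilde t$ are the images under $*^\epsilon$ of the determinants of $\widetilde T_1$. The latter form a periodic seed which is reached from the initial one by the mutations of Theorem \ref{ThmGS}(1) and (2). These mutations are clean. So the vectors $\bg_v(\tilde t)$ are the $\bg$-vectors of the image under $*^\epsilon$ of the seed of $T_1$. They are also the $\bg$-vectors of $t$. By (C3), $*^\epsilon\varphi$ sends the initial variable at $v\in Q'_0$ to the variable of $T_1$ at $f(v)$.

In particular, $v\mapsto f(v)$ is an isomorphism of quivers $Q'\to Q_{T_1}$. If $f$ reversed the orientation, this map would reverse all arrows. So $f$ preserves the orientation, and $*^\epsilon\varphi$ is the cluster isomorphism induced by $f$. We put $\Psi(\varphi)=f$. Recalling that we had composed $\varphi$ with an element of $W$, we obtain the required factorisation.\qed

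\section{The kernel of $\Psi$}\label{SecKernel}

\noindent It remains to see that the three kinds of symmetries satisfy no further relations.

\begin{lem}\label{LemFaithful}
The homomorphism $W\rtimes(\MCG(S)\times\Z/2)\to\Aut\cA(n,S)$ is injective.
\end{lem}
\begin{proof}
Suppose that $w\circ*^\epsilon\circ f$ is the identity. The initial chamber and its image under $*^\epsilon f$ both lie in $\Omega$, and their interior points have strictly dominant weights. Hence $w=1$.

The automorphism $*^\epsilon f$ matches the grading $\wt_{p,1}$ with $\wt_{f(p),1}$ if $\epsilon=0$, and with $\wt_{f(p),n-1}$ if $\epsilon=1$. These gradings are linearly independent and $n\geq3$. So $\epsilon=0$ and $f$ fixes every puncture.

Finally, $f$ fixes all Poisson variables and acts trivially on the space of positive framed $\PGL_n$-local systems. This space contains the Teichm\"uller space of $S\setminus P$ equivariantly \cite{FG1}. For an admissible surface, the only non-trivial mapping classes which act trivially on Teichm\"uller space are the hyperelliptic involutions for $(g,|P|)=(0,4)$ and $(1,2)$, see \cite{FM}. All of them move a puncture. Hence $f=1$.
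\end{proof}

\begin{proof}[Proofs of Theorems \ref{A} and \ref{B}]
Two factorisations of $\varphi$ as in Theorem \ref{A} differ by an element in the kernel of the homomorphism of Lemma \ref{LemFaithful}. This gives uniqueness. The same homomorphism is surjective by Theorem \ref{A}, which proves Theorem \ref{B}(2). In particular, $\Psi$ is a homomorphism and fits into a split exact sequence
\[1\longrightarrow W\rtimes\Z/2\longrightarrow\Aut\cA(n,S)\overset{\Psi}{\longrightarrow}\MCG(S)\longrightarrow1.\]
A mutation equivalence of quivers defines a cluster isomorphism. So Theorem \ref{B}(1) follows from Theorem \ref{A} and Theorem \ref{ThmGS}(1).
\end{proof}

\end{document}
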